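\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theor}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Ft}{\mathbb F_2}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ext}{Ext}

\title{Exactly $k$-to-$1$ maps onto $\lambda$-dendroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54C10 (primary), 54F15, 54F50, 55N30 (secondary)}

\begin{document}

\begin{abstract}
A $\lambda$-dendroid is a hereditarily decomposable and hereditarily unicoherent metric continuum. Dendrites, dendroids and the $\sin(1/x)$-curve are examples.

We prove that no $\lambda$-dendroid is the image of a continuum under an exactly $k$-to-$1$ map, for any $k\ge 2$, even if finitely many discontinuities are allowed. Combined with a construction of Nadler and Ward, this shows that a hereditarily decomposable or arcwise connected continuum is an exactly $k$-to-$1$ image of a continuum if and only if it is not tree-like.

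We also prove an inequality of Riemann--Hurwitz type for functions to a $\lambda$-dendroid which are $k$-to-$1$ over all but finitely many points. Both results come from the fact that, on a $\lambda$-dendroid, a sheaf of $\Ft$-vector spaces with $k$-dimensional stalks has at least $k$ linearly independent global sections.
\end{abstract}

\maketitle

\section{Introduction}

A function $f:X\to Y$ is \emph{exactly $k$-to-$1$} if every point of $Y$ has precisely $k$ preimages. We say that a continuum $Y$ is a \emph{$k$-to-$1$ image} if some continuum admits a continuous exactly $k$-to-$1$ map onto $Y$. The problem of recognizing such continua dates from work of Harrold~\cite{Ha40}, who showed in 1940 that an arc is not a $2$-to-$1$ image. In 1947 Gottschalk~\cite{Go47} proved that a dendrite is not a $k$-to-$1$ image for any $k\ge 2$. The circle, of course, is a $k$-to-$1$ image for every $k$.

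\smallskip

Nadler and Ward~\cite{NW83} took up the general problem in 1983. They proved that a continuum which is not hereditarily unicoherent is a $k$-to-$1$ image for every $k\ge2$. They also proved that a continuum is not a $k$-to-$1$ image for any $k\ge 2$ if each of its nondegenerate subcontinua has an endpoint. This settles the locally connected case, and it led them to ask whether a tree-like continuum can be a $k$-to-$1$ image.

\smallskip

It turned out that tree-likeness is not the right criterion in general. For every $k\ge 3$ Heath~\cite{He89} constructed tree-like continua which are $k$-to-$1$ images. Later she found continua which are neither tree-like nor $2$-to-$1$ images~\cite{He96}. On the other hand, Gonzalez~\cite{Gon03} showed that a hereditarily indecomposable tree-like continuum is not a $k$-to-$1$ image for any $k\ge 2$. See \cite{DHM92} and the survey~\cite{He95} for further results.

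\smallskip

At the opposite extreme from the continua considered by Gonzalez are the hereditarily decomposable tree-like continua, known as \emph{$\lambda$-dendroids}. They include the \emph{dendroids}, which are the arcwise connected tree-like continua. Heath and Nall~\cite{HN03} proved that no dendroid is a $2$-to-$1$ image. In \cite{HN04} they recorded the corresponding question for $\lambda$-dendroids as open, and showed that the domain of such a map would have to contain an indecomposable continuum. For $k\ge 3$ we are not aware of an earlier result which covers even all dendroids.

\smallskip

A parallel line of work concerns functions with finitely many points of discontinuity. Katsuura and Kellum~\cite{KK87} proved that for $k\ge 2$ no such function from an arc onto an arc is exactly $k$-to-$1$. Heath~\cite{He88a} extended this to functions from an arbitrary continuum onto a dendrite.

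Our first result, proved in Section~\ref{sec:fibers}, treats all $\lambda$-dendroids and all $k$, in both settings:

\begin{theor}\label{thm:A}
Let $Y$ be a $\lambda$-dendroid, let $X$ be a compact metric space, and let $f:X\to Y$ be an exactly $k$-to-$1$ function with at most finitely many points of discontinuity. Then $X$ has at least $k$ connected components.

In particular, for $k\ge 2$ no $\lambda$-dendroid is a $k$-to-$1$ image.
\end{theor}

The bound is attained by the disjoint union of $k$ copies of $Y$. By the examples of \cite{He89}, for each $k\ge3$ the theorem becomes false if $Y$ is only assumed to be tree-like. Together with the result of Nadler and Ward, Theorem~\ref{thm:A} solves the recognition problem for two large classes of continua:

\begin{theor}\label{thm:B}
Let $Y$ be a continuum which is hereditarily decomposable or arcwise connected, and let $k\ge 2$. Then the following are equivalent:
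\begin{enumerate}
\item $Y$ is a $k$-to-$1$ image.
\item Some continuum admits an exactly $k$-to-$1$ function onto $Y$ with at most finitely many points of discontinuity.
\item $Y$ is not hereditarily unicoherent.
\item $Y$ is not tree-like.
\end{enumerate}
\end{theor}

To prove Theorem~\ref{thm:A} we make the problem linear. If $f$ is continuous, then the locally constant functions $f^{-1}(U)\to\Ft$, for $U\subseteq Y$ open, form a sheaf on $Y$. Its stalks have dimension $k$, and its global sections detect the components of $X$. This sheaf can be very far from locally constant, and $Y$ need not be locally connected at any point. Nevertheless we show:

\medskip
\noindent
{\bf Theorem \ref{thm:sections}.}
{\em Let $\F$ be a sheaf of $\Ft$-vector spaces on a $\lambda$-dendroid $Y$, all of whose stalks have dimension $k$. Then $\dim\F(Y)\ge k$.}
\medskip

The proof passes to a minimal counterexample and examines the irreducible continua which issue from a given subcontinuum $C$. If the sheaf is constant near the far end of each of them, then every section over $C$ extends to $Y$. Otherwise there is a maximal one for which this fails, and its far end gives rise to a nonzero global section which vanishes on $C$. This alternative reduces the problem to the case of an irreducible continuum, which can be cut in two along a suitable subcontinuum.

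The topological input consists of two classical theorems of Kuratowski on irreducible continua. Passing to a minimal subcontinuum is a standard device in the study of $k$-to-$1$ maps. Maximal chains of arcs, or of irreducible continua, are familiar from the fixed point theorems of Borsuk~\cite{Bo54} and Ma\'nka~\cite{Ma76}.

\smallskip

Since Theorem~\ref{thm:sections} applies to arbitrary sheaves, it also gives quantitative information. For a function $f:X\to Y$ let $\deg(y)$ denote the cardinality of $f^{-1}(y)$. Let $b_i(X)$ be the dimension of the \v Cech cohomology group $\check H^i(X;\Ft)$.

\begin{theor}\label{thm:C}
Let $Y$ be a $\lambda$-dendroid, and let $X$ be a compact metric space with finitely many components. Let $f:X\to Y$ be a function with finite fibers and with at most finitely many points of discontinuity. Suppose that for some $k\ge1$ we have $\deg(y)=k$ for all but finitely many $y\in Y$. Then $b_1(X)$ is finite, and
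\[
b_0(X)-b_1(X)\ \ge\ k+\sum_{y\in Y}\bigl(\deg(y)-k\bigr).
\]
\end{theor}

For finite graphs, conditions on the Euler characteristic of this kind go back to Heath~\cite{He88b}. The inequality of Theorem~\ref{thm:C} is sharp, but it can be strict even for continuous maps onto an arc; see Remarks~\ref{rem:sharp} and~\ref{rem:strict}. We make no claim about tree-like continua which contain a nondegenerate indecomposable subcontinuum.

\section{Preliminaries}\label{sec:prelim}

\subsection{Continua}

A \emph{compactum} is a compact metrizable space, and a \emph{continuum} is a nonempty connected compactum, possibly a single point. A continuum is \emph{hereditarily decomposable} if each of its nondegenerate subcontinua is the union of two proper subcontinua. It is \emph{hereditarily unicoherent} if the intersection of any two of its subcontinua is connected. A \emph{$\lambda$-dendroid} is a continuum with both properties. Every subcontinuum of a $\lambda$-dendroid is again a $\lambda$-dendroid.

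A continuum is \emph{tree-like} if for every $\varepsilon>0$ it admits a continuous map to a finite tree whose fibers have diameter less than $\varepsilon$.

\begin{rem}\label{rem:classes}
Tree-like continua are hereditarily unicoherent, and by a theorem of Cook~\cite{Co70} every $\lambda$-dendroid is tree-like. An arcwise connected hereditarily unicoherent continuum is hereditarily decomposable~\cite{Bo54}, and hence a $\lambda$-dendroid.
\end{rem}

The intersection of a downward directed family of continua is a continuum. We use this without comment when applying Zorn's lemma. We also need the following standard fact.

\begin{lem}[{\cite[Theorem 5.2]{Na92}}]\label{lem:wire}
Let $A$ and $B$ be closed subsets of a compactum $Z$, and suppose that no component of $Z$ meets both of them. Then some clopen subset of $Z$ contains $A$ and is disjoint from $B$. \qed
\end{lem}

A continuum is \emph{irreducible} between two of its points if no proper subcontinuum contains both. The next two results are due to Kuratowski~\cite[\S48]{Ku68}; see also \cite[Theorem 11.21]{Na92} for (1) and \cite{Th66} for (2).

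\begin{prop}\label{prop:Kur}
Let $P$ be a nondegenerate continuum and let $p\in P$.
\begin{enumerate}
\item If $P$ is not the union of two proper subcontinua which both contain $p$, then $P$ is irreducible between $p$ and some other point.
\item If $P$ is hereditarily decomposable and irreducible between $p$ and $y$, then there is a continuous surjection $\pi:P\to[0,1]$ with $\pi(p)=0$ and $\pi(y)=1$, all of whose fibers are nowhere dense subcontinua of $P$. \qed
\end{enumerate}
\end{prop}

\subsection{Sheaves}

All sheaves in this paper are sheaves of vector spaces over the field $\Ft$ with two elements. Let $\F$ be a sheaf on a compactum $Y$. For a closed set $Z\subseteq Y$ we write $\F(Z)$ for the space of continuous sections over $Z$ of the \'etal\'e space of $\F$. Thus $\F(\{y\})$ is the stalk $\F_y$. We use the following facts; see \cite[I.1 and II.9]{Br97} for the first three.

\begin{enumerate}
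\item[(S1)] The zero set of a section $s\in\F(Z)$ is open in $Z$. Hence its complement in $Z$, the \emph{support} $\supp(s)$, is compact.
\item[(S2)] Sections over closed sets $A$ and $B$ which agree on $A\cap B$ glue to a section over $A\cup B$.
\item[(S3)] Every section over a closed set extends to a neighborhood of that set. Hence a section over the intersection of a chain of closed sets extends to some member of the chain.
\item[(S4)] Let $s\in \F(Z)$, let $S\subseteq Y$ be a closed set containing $\supp(s)$, and let $S_1$ be clopen in $S$. Then there is a section over $Z$ which equals $s$ on $Z\cap S_1$ and vanishes elsewhere. We call it the \emph{truncation} of $s$ to $S_1$.
\end{enumerate}

To check (S4), note that $Z$ is covered by the relatively open sets $Z\smallsetminus(S\smallsetminus S_1)$ and $Z\smallsetminus S_1$. The truncation equals $s$ on the first of them and $0$ on the second.

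\begin{defn}
The sheaf $\F$ has \emph{rank $k$} if every stalk has dimension $k$. It is \emph{trivial} on a nonempty closed set $N$ if there is a subspace $V\subseteq\F(N)$ such that the evaluation $V\to\F_z$ is an isomorphism for every $z\in N$.
\end{defn}

\begin{lem}\label{lem:trivial}
Suppose that $\F$ is trivial on $N$, and let $B\subseteq N$ be a continuum. Then every $s\in\F(B)$ extends to $N$, and $s$ is either identically zero or nowhere zero.
\end{lem}

\begin{proof}
For $z\in B$ let $v_z$ be the unique element of $V$ with $v_z(z)=s(z)$. By (S1) the map $z\mapsto v_z$ is locally constant, and hence constant. So $s$ is the restriction of an element of $V$, and both claims follow.
\end{proof}

\section{Segments in a $\lambda$-dendroid}\label{sec:segments}

In this section $Y$ is a $\lambda$-dendroid and $C\subseteq Y$ is a subcontinuum. For $y\in Y$ the subcontinua containing $C\cup\{y\}$ are closed under finite intersections. Hence there is a smallest one, which we denote by $[C,y]$.

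\begin{defn}
A \emph{segment based at $C$} is a continuum of the form $[C,y]$ with $y\in Y\smallsetminus C$.
\end{defn}

Note that a segment contains its base $C$.

\begin{lem}\label{lem:segment}
\begin{enumerate}
\item Let $P\supsetneq C$ be a subcontinuum of $Y$ which is not the union of two proper subcontinua containing $C$. Then $P$ is a segment based at $C$.
\item For every segment $I=[C,y]$ there is a continuous surjection $\pi:I\to[0,1]$ with connected fibers, such that $\pi(C)=\{0\}$, $\pi(y)=1$, and $\pi^{-1}(t)$ is nowhere dense in $I$ for every $t>0$.
\end{enumerate}
\end{lem}

\begin{proof}
For a subcontinuum $P\supsetneq C$ let $q:P\to P/C$ be the map which collapses $C$ to a point $p$. Its fibers are connected. So it induces a bijection between the subcontinua of $P$ containing $C$ and the subcontinua of $P/C$ containing $p$. Thus (1) follows from Proposition~\ref{prop:Kur}~(1).

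The continuum $P/C$ is hereditarily decomposable. Indeed, given a nondegenerate subcontinuum $K\subseteq P/C$, choose a minimal subcontinuum $K'$ of $q^{-1}(K)$ with $q(K')=K$. Write $K'$ as a union of two proper subcontinua. Their images are proper subcontinua of $K$ which cover $K$.

Now take $P=I$. Then $I/C$ is irreducible between $p$ and $q(y)$. We obtain (2) by composing $q$ with the map from Proposition~\ref{prop:Kur}~(2), since $q$ is a homeomorphism from $I\smallsetminus C$ onto the complement of $p$.
\end{proof}

For every segment $I$ we fix such a map $\pi$. We write $I_t=\pi^{-1}(t)$, $I_{[a,b]}=\pi^{-1}([a,b])$, and similarly for other intervals. Since $\pi$ is a closed map with connected fibers, each $I_{[a,b]}$ is a continuum. We call the continuum $E(I):=I_1$ the \emph{tip} of $I$. By compactness, the sets $I_{(t,1]}$ with $t<1$ form a neighborhood basis of $E(I)$ in $I$.

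\begin{lem}\label{lem:tip}
Let $I=[C,y]$ be a segment with tip $E$.
\begin{enumerate}
\item Let $0\le a<b\le1$. A subcontinuum of $I$ which meets both $I_a$ and $I_b$ contains $I_{(a,b)}$.
\item For $z\in Y$ we have $[C,z]=I$ if and only if $z\in E$. Every proper subcontinuum of $I$ which contains $C$ lies in $I_{[0,t]}$ for some $t<1$.
\item Let $K\subseteq Y$ be a continuum which meets $E$ and contains none of the sets $I_{(t,1)}$ with $t<1$. Then $I\subseteq[C,z]$ for every $z\in K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The union of the given subcontinuum with $I_{[0,a]}$ and $I_{[b,1]}$ is a continuum containing $C$ and $y$, so it equals $I$.

(2) If $z\in E$, then $[C,z]\cup E$ is a subcontinuum of $I$ containing $C$ and $y$, so it equals $I$. Hence $[C,z]$ contains the dense set $I\smallsetminus E$, and $[C,z]=I$. If $z\in I\smallsetminus E$, then $[C,z]\subseteq I_{[0,\pi(z)]}\ne I$. If $z\notin I$, then clearly $[C,z]\neq I$. It follows that a proper subcontinuum of $I$ containing $C$ misses $E$, which gives the second claim.

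(3) Suppose that $z\in K$ and $I\not\subseteq[C,z]$. Then $I\cap[C,z]$ is a proper subcontinuum of $I$ containing $C$, so it lies in $I_{[0,t]}$ for some $t<1$. The continuum $[C,z]\cup K$ contains $C$ and a point of $E$, so by (2) it contains $I$. Therefore $I_{(t,1)}\subseteq K$, contrary to the hypothesis.
\end{proof}

\begin{lem}\label{lem:chain}
Let $\mathcal I$ be a nonempty family of segments based at $C$ which is totally ordered by inclusion, and let $P$ be the closure of its union. Then $P$ is a segment based at $C$. Moreover, for every $t<1$ there is $I\in\mathcal I$ with $E(I)\subseteq P_{(t,1]}$.
\end{lem}

\begin{proof}
Suppose that $P=A\cup B$, where $A$ and $B$ are subcontinua containing $C$. Each $[C,y]\in\mathcal I$ lies in $A$ or in $B$, because $y$ does. Since $\mathcal I$ is a chain, either all of its members lie in $A$ or all of them lie in $B$. Thus $A=P$ or $B=P$, and $P$ is a segment by Lemma~\ref{lem:segment}~(1).

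The set $P_{(t,1]}$ is nonempty and open in $P$, so it meets some $I\in\mathcal I$. If a point $z\in E(I)$ belonged to $P_{[0,t]}$, we would have $I=[C,z]\subseteq P_{[0,t]}$, which is false.
\end{proof}

\section{Sheaves of constant rank}\label{sec:sheaves}

\subsection{Regular and singular segments}\label{sub:singular}

In this subsection and the next one, $Y$ is a $\lambda$-dendroid, $C\subseteq Y$ is a subcontinuum, and $\F$ is a sheaf of rank $k\ge1$ on $Y$. We assume that
\[
\dim\F(P)\ge k\quad\text{for every proper subcontinuum } P\subsetneq Y. \tag{$*$}
\]
This will hold in a minimal counterexample to Theorem~\ref{thm:sections}. All segments are based at $C$ unless stated otherwise.

\begin{defn}
A segment $I$ is \emph{regular} if $\F$ is trivial on some closed neighborhood of $E(I)$ in $I$. Equivalently, $\F$ is trivial on $I_{[t,1]}$ for all $t<1$ close enough to $1$. Otherwise $I$ is \emph{singular}.
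\end{defn}

The neighborhood is taken in $I$, not in $Y$. So regularity of $I$ depends only on the restriction of $\F$ to $I$.

\begin{lem}\label{lem:cross}
If $I$ is regular and $t<1$ is close enough to $1$, then every section over $I_{[0,t]}$ extends to $I$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:trivial}, the restriction of the section to the continuum $I_t$ extends to $I_{[t,1]}$. Now apply (S2).
\end{proof}

\begin{lem}\label{lem:maximal}
If there is a singular segment, then there is one which is maximal among singular segments with respect to inclusion.
\end{lem}

\begin{proof}
Let $\mathcal I$ be a nonempty chain of singular segments, and let $P$ be the segment given by Lemma~\ref{lem:chain}. Suppose that $\F$ is trivial on $P_{[t,1]}$ for some $t<1$. Choose $I\in\mathcal I$ with $E(I)\subseteq P_{(t,1]}$. Then $I\cap P_{[t,1]}$ is a closed neighborhood of $E(I)$ in $I$ on which $\F$ is trivial, a contradiction. So $P$ is singular, and Zorn's lemma applies.
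\end{proof}

The next two lemmas relate singular segments to sections which vanish on $C$.

\begin{lem}\label{lem:detect}
Let $Q\supseteq C$ be a subcontinuum, let $s\in\F(Q)$ vanish on $C$, and let $S$ be a component of $\supp(s)$. Then $[C,z]$ is a singular segment for some $z\in S$.
\end{lem}

\begin{proof}
Choose a subcontinuum $J\subseteq Q$ which is minimal among those that contain $C$ and meet $S$. For every $z\in J\cap S$ we have $z\notin C$ and $J=[C,z]$. So $J$ is a segment, and $J\cap S\subseteq E(J)$ by Lemma~\ref{lem:tip}~(2).

Suppose that $\F$ is trivial on $J_{[t,1]}$ for some $t<1$. This continuum meets $S$, so $s$ is nowhere zero on it by Lemma~\ref{lem:trivial}. Hence $J_{[t,1]}\subseteq S$, which contradicts $J\cap S\subseteq E(J)$.
\end{proof}

\begin{lem}\label{lem:seed}
Let $I$ be a singular segment with tip $E$. Then there is a nonzero $\tau\in\F(E)$ such that for every $t\in[0,1)$ the following hold:
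\begin{enumerate}
\item Every section over $I$ which restricts to $\tau$ has a zero in $I_{(t,1)}$.
\item Some section over $I$ restricts to $\tau$ and vanishes on $I_{[0,t]}$.
\end{enumerate}
\end{lem}

\begin{proof}
The tip $E$ is a proper subcontinuum of $Y$, so by $(*)$ it carries $k$ linearly independent sections. By (S3) they extend to $I_{[a,1]}$ for some $a<1$. The extensions span a $k$-dimensional space $V$, and the restriction $V\to\F(E)$ is injective.

Suppose that each nonzero element of $V$ is nowhere zero on some neighborhood of $E$ in $I$. Since $V$ is a finite set, a single neighborhood $I_{[t,1]}$ works for all of them. For $z$ in this neighborhood the map $V\to\F_z$ is injective, and hence bijective because $\dim\F_z=k$. This would make $I$ regular.

Therefore some nonzero $v\in V$ has a zero in $I_{(t,1]}$ for every $t\in[a,1)$. The zeros of $v$ in $I_{(t,1]}$ form an open subset of $I$, and $E$ is nowhere dense in $I$. So $v$ has a zero in $I_{(t,1)}$ for every such $t$. Put $\tau=v|_E$. By (S1), any section over $I$ which restricts to $\tau$ agrees with $v$ on a neighborhood of $E$. This proves (1).

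For (2) we may assume $t\ge a$. Let $S$ be the support of the restriction of $v$ to $I_{[t,1]}$. Since $S$ does not contain $I_{(t,1)}$, Lemma~\ref{lem:tip}~(1) shows that no component of $S$ meets both $I_t$ and $E$. By Lemma~\ref{lem:wire} there is a clopen subset $S_1$ of $S$ which contains $S\cap E$ and misses $I_t$. Truncating to $S_1$ gives a section over $I_{[t,1]}$ which equals $\tau$ on $E$ and vanishes on $I_t$. We glue it to the zero section over $I_{[0,t]}$.
\end{proof}

\subsection{Extension of sections}\label{sub:extension}

\begin{prop}\label{prop:regular}
If every segment based at $C$ is regular, then every section over $C$ extends to $Y$.
\end{prop}

\begin{proof}
Suppose that $\sigma\in\F(C)$ does not extend to $Y$. By (S3) and Zorn's lemma there is a minimal subcontinuum $P\supseteq C$ to which $\sigma$ does not extend. Clearly $P\ne C$.

Suppose that $P=A\cup B$ for two proper subcontinua containing $C$. Then $\sigma$ extends to $A$ and to $B$. On the continuum $A\cap B$ the difference of the two extensions vanishes on $C$, so it is zero by Lemma~\ref{lem:detect}. Hence the extensions glue, which contradicts the choice of $P$.

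By Lemma~\ref{lem:segment}~(1), $P$ is therefore a segment, and it is regular by hypothesis. By minimality $\sigma$ extends to $P_{[0,t]}$ for every $t<1$. Lemma~\ref{lem:cross} then extends it to $P$, again a contradiction.
\end{proof}

The next proposition is the main step. The section which we want to extend may now have many extensions to a given subcontinuum. Maximality of the singular segment will allow us to remove the places where two extensions disagree.

\begin{prop}\label{prop:singular}
If some segment based at $C$ is singular, then some nonzero section over $Y$ vanishes on $C$.
\end{prop}

\begin{proof}
Let $I$ be a maximal singular segment, as provided by Lemma~\ref{lem:maximal}. Let $E$ be its tip, and let $\tau\in\F(E)$ be as in Lemma~\ref{lem:seed}. We call a section over a subcontinuum containing $I$ \emph{admissible} if it vanishes on $C$ and restricts to $\tau$ on $E$.

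It suffices to show that $Y$ carries an admissible section. Suppose that it does not. By (S3) and Zorn's lemma there is a minimal subcontinuum $P\supseteq I$ which carries none. By Lemma~\ref{lem:seed}~(2) we have $P\ne I$.

\smallskip
\noindent\emph{Step 1: $P$ is not the union of two proper subcontinua containing $I$.}

Suppose that $P=A\cup B$ is such a union. By minimality there are admissible sections $s_A\in\F(A)$ and $s_B\in\F(B)$. The intersection $Q=A\cap B$ is a continuum containing $I$. Put
\[
d=s_A|_Q-s_B|_Q \qquad\text{and}\qquad Z=\supp(s_A)\cup\supp(s_B).
\]
Then $d$ vanishes on $C\cup E$, and $\supp(d)\subseteq Z$. We claim that no component of $Z$ meets both $E$ and $\supp(d)$.

Let $K$ be a component of $Z$ which meets $E$. By (S1), the sections $s_A$ and $s_B$ agree on a neighborhood of $E$ in $I$. Hence, by Lemma~\ref{lem:seed}~(1), they have a common zero in $I_{(t,1)}$ for every $t<1$. Such a point does not lie in $Z$. So $K$ contains none of the sets $I_{(t,1)}$, and Lemma~\ref{lem:tip}~(3) gives
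\[
I\subseteq[C,z]\quad\text{for every } z\in K.
\]
If $K$ meets $\supp(d)$, then it contains a component $S$ of $\supp(d)$. By Lemma~\ref{lem:detect} there is $z\in S$ such that $[C,z]$ is singular. The maximality of $I$ forces $[C,z]=I$, so $z\in E$ by Lemma~\ref{lem:tip}~(2). This is impossible, because $d$ vanishes on $E$. The claim is proved.

By Lemma~\ref{lem:wire} there is a clopen subset $Z_1$ of $Z$ which contains $Z\cap E$ and misses $\supp(d)$. The truncations of $s_A$ and $s_B$ to $Z_1$ are still admissible. They agree on $Q\cap Z_1$, because $d$ vanishes there, and they are both zero on $Q\smallsetminus Z_1$. So they glue to an admissible section over $P$, a contradiction.

\smallskip
\noindent\emph{Step 2: conclusion.}

By Step 1 and Lemma~\ref{lem:segment}~(1), applied with $I$ as the base, we have $P=[I,w]$ for some $w\notin I$. Put $J=[C,w]$. Then $I\cup J$ is a subcontinuum of $P$ containing $I$ and $w$, so $P=I\cup J$.

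Suppose first that $I\not\subseteq J$. Then $I\cap J\subseteq I_{[0,t]}$ for some $t<1$, by Lemma~\ref{lem:tip}~(2). The section from Lemma~\ref{lem:seed}~(2) and the zero section over $J$ glue to an admissible section over $P$.

Suppose next that $I\subseteq J$. Then $P=J$ is a segment strictly larger than $I$, so it is regular. By Lemma~\ref{lem:tip}~(2) we have $I\subseteq J_{[0,t]}$ for all $t<1$ close to $1$. By the minimality of $P$, the continuum $J_{[0,t]}$ carries an admissible section. By Lemma~\ref{lem:cross} this section extends to $P$.

In both cases we contradict the choice of $P$.
\end{proof}

Propositions~\ref{prop:regular} and~\ref{prop:singular} together give:

\begin{cor}\label{cor:alternative}
Assume $(*)$, and let $C\subseteq Y$ be any subcontinuum. If the restriction $\F(Y)\to\F(C)$ is injective, then it is bijective. \qed
\end{cor}

\subsection{The number of global sections}

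We no longer assume $(*)$. The following lemma provides a place at which an irreducible continuum can be cut.

\begin{lem}\label{lem:cut}
Let $I$ be a segment in a $\lambda$-dendroid, and let $\F$ be a sheaf of rank $k$ on $I$ with $\dim\F(I)<\infty$. Then $\dim\F(I_t)\le k$ for some $t\in(0,1)$.
\end{lem}

\begin{proof}
Call $t\in(0,1)$ \emph{two-sided} if $I_t$ lies both in the closure of $I_{[0,t)}$ and in the closure of $I_{(t,1]}$. Fix a countable basis for the topology of $I$. If $t$ is not two-sided, then $t$ is the minimum or the maximum of $\pi$ on some member of this basis. So all but countably many $t$ are two-sided.

Suppose that $t$ is two-sided and that $\dim\F(I_t)>k$. Pick $x\in I_t$. Since $\dim\F_x=k$, some nonzero section over $I_t$ vanishes at $x$. By (S3) it extends to a section $s$ over $I_{[a,b]}$, where $0<a<t<b<1$ and $b-a$ is as small as we please. The zero set of $s$ is a neighborhood of $x$ in $I$. As $t$ is two-sided, $s$ has a zero in $I_{(a,t)}$ and a zero in $I_{(t,b)}$.

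By Lemma~\ref{lem:tip}~(1), no component of $\supp(s)$ meets both $I_t$ and $I_a\cup I_b$. By Lemma~\ref{lem:wire} we can truncate $s$ so that it is unchanged on $I_t$ and vanishes on $I_a\cup I_b$. Extending by zero gives a nonzero section over $I$ which is supported in $I_{[a,b]}$.

Thus any $m$ such values of $t$ give $m$ nonzero sections over $I$ with pairwise disjoint supports. So there are at most $\dim\F(I)$ such values, and every other two-sided $t$ satisfies the conclusion.
\end{proof}

\begin{thm}\label{thm:sections}
Let $\F$ be a sheaf of rank $k$ on a $\lambda$-dendroid $Y$. Then
\[
\dim\F(Y)\ge k.
\]
\end{thm}

\begin{proof}
Suppose that $\dim\F(Y)<k$. By (S3), any $k$ linearly independent sections over the intersection of a chain of subcontinua extend to a common member of the chain, and the extensions are linearly independent. So Zorn's lemma gives a minimal subcontinuum $P$ with $\dim\F(P)<k$. We replace $Y$ by $P$. Then $(*)$ holds, and $Y$ is not a point, since stalks have dimension $k$.

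As $\F(Y)$ is a finite set, there are points $y_0,\dots,y_m\in Y$ such that no nonzero section over $Y$ vanishes at all of them. Put $C_0=\{y_0\}$ and $C_j=[C_{j-1},y_j]$ for $1\le j\le m$. The restriction $\F(Y)\to\F(C_m)$ is injective, and hence bijective by Corollary~\ref{cor:alternative}. So $\dim\F(C_m)<k$, and $(*)$ gives $C_m=Y$.

Let $j$ be the least index with $C_j=Y$. Then $j\ge1$, and $Y$ is a segment based at $C_{j-1}$. By Lemma~\ref{lem:cut} there is $t\in(0,1)$ with $\dim\F(Y_t)\le k$. By (S2), the space $\F(Y)$ is the kernel of the map
\[
\F(Y_{[0,t]})\oplus\F(Y_{[t,1]})\longrightarrow\F(Y_t),\qquad (s,s')\longmapsto s|_{Y_t}-s'|_{Y_t}.
\]
Both $Y_{[0,t]}$ and $Y_{[t,1]}$ are proper subcontinua of $Y$, so by $(*)$ the source of this map has dimension at least $2k$. Hence $\dim\F(Y)\ge 2k-k=k$, a contradiction.
\end{proof}

Applying the theorem to sheaves of larger rank improves it to an estimate for the Euler characteristic.

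\begin{cor}\label{cor:euler}
Let $\F$ be a sheaf of rank $k$ on a $\lambda$-dendroid $Y$, and suppose that $H^0(Y;\F)$ is finite-dimensional. Then $H^1(Y;\F)$ is finite-dimensional, and
\[
\dim H^0(Y;\F)-\dim H^1(Y;\F)\ \ge\ k.
\]
\end{cor}

\begin{proof}
Let $\mathcal K$ be the constant sheaf on $Y$ with stalk $\Ft$. The global section functor is $\operatorname{Hom}(\mathcal K,-)$, so $H^1(Y;\F)=\Ext^1(\mathcal K,\F)$ in the category of sheaves of $\Ft$-vector spaces.

Let $\xi_1,\dots,\xi_r\in H^1(Y;\F)$ be linearly independent. They define an element of $\Ext^1(\mathcal K^r,\F)$, that is, an exact sequence
\[
0\longrightarrow\F\longrightarrow\F'\longrightarrow\mathcal K^r\longrightarrow0 .
\]
Since $Y$ is connected we have $H^0(Y;\mathcal K^r)=\Ft^{\,r}$. The connecting map $\Ft^{\,r}\to H^1(Y;\F)$ sends the standard basis to $\xi_1,\dots,\xi_r$, so it is injective. Hence $H^0(Y;\F')\cong H^0(Y;\F)$. The sheaf $\F'$ has rank $k+r$, and Theorem~\ref{thm:sections} gives $\dim H^0(Y;\F)\ge k+r$.
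\end{proof}

\section{The fibers of a function onto a $\lambda$-dendroid}\label{sec:fibers}

We need two standard facts from sheaf cohomology; see \cite[II.10--II.12 and III.4]{Br97}. \v Cech cohomology is taken with coefficients in $\Ft$.

\begin{enumerate}
\item[(C1)] Let $D$ be a closed subset of a compactum $X$, and let $\mathcal A$ be the constant sheaf $\Ft$ on $X\smallsetminus D$, extended by zero to $X$. Then
\[
H^i(X;\mathcal A)\cong H^i_c(X\smallsetminus D;\Ft)\cong\check H^i(X,D).
\]
\item[(C2)] Let $q:\Gamma\to Y$ be a continuous map of compacta with finite fibers, and let $\mathcal A$ be a sheaf on $\Gamma$. Then
\[
(q_*\mathcal A)_y\cong\bigoplus_{x\in q^{-1}(y)}\mathcal A_x
\qquad\text{and}\qquad H^i(Y;q_*\mathcal A)\cong H^i(\Gamma;\mathcal A).
\]
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Choose a finite set $\Sigma\subseteq Y$ which contains every $y$ with $\deg(y)\ne k$, as well as the image of every point of discontinuity of $f$. Put $D=f^{-1}(\Sigma)$ and $U=X\smallsetminus D$. The set $D$ is finite, and $f$ is continuous at every point of $U$.

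Let $\Gamma$ be the closure of the graph of $f$ in $X\times Y$. The open subset $\Gamma_U=\Gamma\cap(U\times Y)$ of $\Gamma$ is the graph of $f|_U$, so it is homeomorphic to $U$. Let $\mathcal A$ be the constant sheaf $\Ft$ on $\Gamma_U$, extended by zero to $\Gamma$.

The projection $q:\Gamma\to Y$ has finite fibers, since $q^{-1}(y)\subseteq(f^{-1}(y)\cup D)\times\{y\}$. Put $\G=q_*\mathcal A$. By (C1) and (C2) we have
\[
H^i(Y;\G)\cong H^i_c(U;\Ft)\cong\check H^i(X,D).
\]
Moreover, the dimension of $\G_y$ is the cardinality of $f^{-1}(y)\cap U$. This equals $k$ for $y\notin\Sigma$ and $0$ for $y\in\Sigma$.

Let $\F$ be the direct sum of $\G$ and one skyscraper sheaf with stalk $\Ft^{\,k}$ at each point of $\Sigma$. Then $\F$ has rank $k$, and
\[
\dim H^0(Y;\F)=\dim\check H^0(X,D)+k|\Sigma|,\qquad H^1(Y;\F)\cong\check H^1(X,D).
\]
The first of these dimensions is finite, because $X$ has finitely many components. By Corollary~\ref{cor:euler} the space $\check H^1(X,D)$ is finite-dimensional, and
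\[
\dim\check H^0(X,D)-\dim\check H^1(X,D)\ \ge\ k-k|\Sigma|.
\]
Since $D$ is finite, the sequence
\[
0\to\check H^0(X,D)\to\check H^0(X)\to\check H^0(D)\to\check H^1(X,D)\to\check H^1(X)\to0
\]
is exact. So $b_1(X)$ is finite, and
\begin{align*}
b_0(X)-b_1(X)&=\dim\check H^0(X,D)-\dim\check H^1(X,D)+|D|\\
&\ge k-k|\Sigma|+\sum_{y\in\Sigma}\deg(y)\ =\ k+\sum_{y\in Y}\bigl(\deg(y)-k\bigr). \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume that $X$ has finitely many components. Their number is $b_0(X)$, and Theorem~\ref{thm:C} gives $b_0(X)\ge k+b_1(X)\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Remark~\ref{rem:classes}, a continuum which is hereditarily decomposable or arcwise connected is hereditarily unicoherent if and only if it is a $\lambda$-dendroid, and if and only if it is tree-like. So (3) and (4) are equivalent, and (2) implies (3) by Theorem~\ref{thm:A}. Clearly (1) implies (2). Finally, (3) implies (1) by the theorem of Nadler and Ward~\cite{NW83} that a continuum which is not hereditarily unicoherent is a $k$-to-$1$ image for every $k\ge2$.
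\end{proof}

Theorem~\ref{thm:C} also measures how far a function defined on a continuum must be from being exactly $k$-to-$1$:

\begin{cor}
In the situation of Theorem~\ref{thm:C}, suppose that $X$ is a continuum. Then
\[
\sum_{y\in Y}\bigl(k-\deg(y)\bigr)\ \ge\ k-1+b_1(X).
\]
\end{cor}

\begin{proof}
This is Theorem~\ref{thm:C} with $b_0(X)=1$.
\end{proof}

\begin{rem}\label{rem:sharp}
Theorem~\ref{thm:C} is sharp for every nondegenerate $\lambda$-dendroid $Y$, every $k\ge2$ and every value $r\geq 0$ of $b_1(X)$. Take $k$ disjoint copies of $Y$, and glue the first two together over $r+1$ distinct points of $Y$. Then add one isolated point over each of these $r+1$ points. The resulting compactum $X$ maps continuously and exactly $k$-to-$1$ onto $Y$, and it has $k+r$ components. Since $Y$ is tree-like we have $\check H^1(Y)=0$, so the Mayer--Vietoris sequence gives $b_1(X)=r$.
\end{rem}

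\begin{rem}\label{rem:strict}
The inequality in Theorem~\ref{thm:C} cannot be replaced by an equality. Put $t_n=1-1/n$. Let $X\subseteq\mathbb R^2$ be the union of $[0,1]\times\{0\}$, the straight segments from $(t_n,0)$ to $(t_{n+1},1/n)$ for $n\ge1$, and the two points $(0,1)$ and $(1,1)$. Then $X$ consists of a dendrite and two isolated points, and the first coordinate is an exactly $2$-to-$1$ map from $X$ onto $[0,1]$. Here $k=2$, while $b_0(X)-b_1(X)=3$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bo54} K. Borsuk, \emph{A theorem on fixed points}, Bull. Acad. Polon. Sci. Cl. III \textbf{2} (1954), 17--20.

\bibitem{Br97} G. E. Bredon, \emph{Sheaf theory}, 2nd ed., Graduate Texts in Mathematics 170, Springer, 1997.

\bibitem{Co70} H. Cook, \emph{Tree-likeness of dendroids and $\lambda$-dendroids}, Fund. Math. \textbf{68} (1970), 19--22.

\bibitem{DHM92} W. D\c{e}bski, J. Heath and J. Mioduszewski, \emph{Exactly two-to-one maps from continua onto some tree-like continua}, Fund. Math. \textbf{141} (1992), 269--276.

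\bibitem{Gon03} T. E. Gonzalez, \emph{Exactly $k$-to-$1$ maps and hereditarily indecomposable tree-like continua}, Proc. Amer. Math. Soc. \textbf{131} (2003), 3925--3927.

\bibitem{Go47} W. H. Gottschalk, \emph{On $k$-to-$1$ transformations}, Bull. Amer. Math. Soc. \textbf{53} (1947), 168--169.

\bibitem{Ha40} O. G. Harrold, Jr., \emph{Exactly $(k,1)$ transformations on connected linear graphs}, Amer. J. Math. \textbf{62} (1940), 823--834.

\bibitem{He88a} J. Heath, \emph{There is no exactly $k$-to-$1$ function from any continuum onto $[0,1]$, or any dendrite, with only finitely many discontinuities}, Trans. Amer. Math. Soc. \textbf{306} (1988), 293--305.

\bibitem{He88b} J. Heath, \emph{$k$-to-$1$ functions between graphs with finitely many discontinuities}, Proc. Amer. Math. Soc. \textbf{103} (1988), 661--666.

\bibitem{He89} J. Heath, \emph{Tree-like continua and exactly $k$-to-$1$ functions}, Proc. Amer. Math. Soc. \textbf{105} (1989), 765--772.

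\bibitem{He95} J. Heath, \emph{Exactly $k$-to-$1$ maps: from pathological functions with finitely many discontinuities to well-behaved covering maps}, in: Continua, with the Houston Problem Book, Marcel Dekker, 1995; arXiv:math/9810129.

\bibitem{He96} J. Heath, \emph{A non-treelike continuum that is not the $2$-to-$1$ image of any continuum}, Proc. Amer. Math. Soc. \textbf{124} (1996), 3571--3578.

\bibitem{HN03} J. Heath and V. C. Nall, \emph{No arc-connected treelike continuum is the $2$-to-$1$ image of a continuum}, Fund. Math. \textbf{180} (2003), 11--24.

\bibitem{HN04} J. Heath and V. C. Nall, \emph{Tree-like continua and $2$-to-$1$ maps}, Proc. Amer. Math. Soc. \textbf{132} (2004), 283--289.

\bibitem{KK87} H. Katsuura and K. R. Kellum, \emph{$k$-to-$1$ functions on an arc}, Proc. Amer. Math. Soc. \textbf{101} (1987), 629--633.

\bibitem{Ku68} K. Kuratowski, \emph{Topology}, Vol. II, Academic Press and PWN, 1968.

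\bibitem{Ma76} R. Ma\'nka, \emph{Association and fixed points}, Fund. Math. \textbf{91} (1976), 105--121.

\bibitem{Na92} S. B. Nadler, Jr., \emph{Continuum theory: an introduction}, Marcel Dekker, 1992.

\bibitem{NW83} S. B. Nadler, Jr. and L. E. Ward, Jr., \emph{Concerning exactly $(n,1)$ images of continua}, Proc. Amer. Math. Soc. \textbf{87} (1983), 351--354.

\bibitem{Th66} E. S. Thomas, Jr., \emph{Monotone decompositions of irreducible continua}, Rozprawy Mat. \textbf{50} (1966).

\end{thebibliography}

\end{document}
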